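# High-energy resolvent estimates on perturbed hyperbolic space by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melrose, Sá Barreto and Vasy proved that the resolvent of a small perturbation of hyperbolic space continues to every strip at high energy, with polynomial bounds. We give an elementary proof based on one energy identity. It uses no parametrix, no microlocal analysis, no geodesic flow and no evenness assumption. It also gives the optimal bound $O(|\sigma|^{-1})$, including at the endpoint weights.

## 1. Introduction

Let $\mathbb B\subset\mathbb R^{n+1}$, $n\ge1$, be the open unit ball, and put
$$\rho=\frac{1-|z|^2}{2},\qquad g_\delta=\frac{dz^2}{\rho^2}+\chi\Big(\frac{1-|z|}{\delta}\Big)H .$$
Here $H$ is a symmetric 2-tensor smooth on $\overline{\mathbb B}$, and $\chi$ is a smooth cutoff supported in $[-1,1]$. For $\delta=0$ we take the hyperbolic metric. Let $W\in C^\infty(\overline{\mathbb B})$, and let $x=(1-|z|)/(1+|z|)$, smoothed near $z=0$ (see the final remark). For $\operatorname{Im}\sigma\ll0$ set
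$$R(\sigma)=\big(\Delta_{g_\delta}+x^2W-\tfrac{n^2}{4}-\sigma^2\big)^{-1}.$$

We write $\gamma=\operatorname{Im}\sigma$ and $D_j=\{2^{-j-1}<\rho\le2^{-j}\}$ for $j\ge1$. The Sobolev spaces $H_0^l$ are defined by $L^2(dg_\delta)$ and the vector fields $\rho\,\partial_{z_i}$. Their duals are $H_0^{-l}$.

**Theorem 1.** *There is $\delta_0>0$, depending only on $n,\chi,H$, with the following property. For $0\le\delta\le\delta_0$ and $M>0$ there are $K,C$ such that $R(\sigma):L^2_{\rm comp}\to L^2_{\rm loc}$ continues holomorphically to $\Omega=\{\gamma<M,\ |\sigma|>K\}$, and there*
$$\|1_{D_j}R(\sigma)1_{D_k}\|_{L^2\to L^2}\le\frac{C}{|\sigma|}\begin{cases}2^{\gamma(j+k)},&\gamma\ge0,\\ 2^{\gamma(|j-k|-1)_+},&\gamma\le0.\end{cases}\tag{1}$$

**Theorem 2.** *Fix $a,b\in\mathbb R$, $\varepsilon>0$ and $r>1/2$, and put $\phi=\langle\log x\rangle^{-r}$. For $\sigma\in\Omega$ let $T(\sigma)$ be one of:*

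- (i) *$x^aR(\sigma)x^b$, where $a+b\ge0$ and $\gamma\le\min(a,b)-\varepsilon$;*
- (ii) *$x^\gamma\phi R(\sigma)x^b$ or $x^bR(\sigma)x^\gamma\phi$, where $|\gamma|\le b-\varepsilon$;*
- (iii) *$x^\gamma\phi R(\sigma)x^\gamma\phi$, where $\gamma\ge0$.*

*Then, with $C$ independent of $\sigma$,*
$$\|T(\sigma)\|_{L^2\to H_0^l}+\|T(\sigma)\|_{H_0^{-l}\to L^2}\le C|\sigma|^{l-1},\qquad l=0,1,2 .$$
*The family* (i) *is holomorphic. So are* (ii) *and* (iii)*, with the same bounds, when $x^\gamma$ is replaced by the holomorphic weight $x^{-i\sigma}$ of the same modulus.*

Theorem 2 contains the main result of [MSV] (Theorem 1.1 there), where the bound is $C|\sigma|^{l-1+n/2}$. That result is proved for $a,b\ge0$ [MSV, §6], although its statement omits this condition. Some condition is needed. Applying $R(\sigma)$ to $(\Delta_{g_\delta}+x^2W-n^2/4-\sigma^2)u$, for bumps $u$ of fixed hyperbolic size near infinity, shows that (i) fails if $a+b<0$. The application to black holes in [MSV, §§8–11] is a separate gluing argument, which we do not revisit.

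**Previous work.** The meromorphic continuation is due to Mazzeo and Melrose [MM]; see also Guillarmou [G]. Two methods give high-energy estimates in strips.

- *Parametrices.* The proof in [MSV] analyses the distance function on a blown-up double space, builds a semiclassical parametrix on a further blow-up, and uses the calculus of [MM]. The construction was extended to non-trapping manifolds in [CH, W1, SW]. Wang [W2] added oscillatory integral estimates and obtained the optimal $L^2$ bound in (i) for $n\ge2$, on simply connected asymptotically hyperbolic manifolds of nonpositive curvature.
- *Vasy's method* [V, Z]. This avoids a parametrix and gives optimal bounds, by extension across the boundary and microlocal propagation estimates. It requires an even metric, and $g_\delta$ is in general not even. Hora [H] treats metrics that are even to finite order, in a strip limited by that order.

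**What is new.** The main contribution is the proof. To our knowledge, the optimal power in (1), (ii) and (iii) is also new for these metrics.

Write a solution as $\rho^{n/2+i\sigma}v$. Then $v$ solves an equation with coefficients smooth on the closed ball. We show that the array of $N$-th Euclidean derivatives of $v$ solves essentially the same equation with $\sigma$ replaced by $\sigma-iN/2$. For large $N$ this point is in the physical half-plane, where the ordinary energy is positive. Evenness plays no role, because we neither change the smooth structure nor cross the boundary.

The only inputs are textbook facts: essential self-adjointness of the Laplacian of a complete metric, the method of continuity, an interpolation inequality and interior elliptic estimates. In particular we do not use [MM].

Treating regularity of $v$ as the outgoing condition comes from [V]. That differentiation improves the spectral parameter is familiar from red-shift estimates [Wa], normally hyperbolic trapping [D] and higher-order extension problems [CY]. The dyadic norms follow [AH], and the weights at the end of §2 follow [CT].

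## 2. The energy identity

Put $s=i\sigma$ and $h=1/|s|$, so that $\operatorname{Re}s=-\gamma$. Constants $C_0,C_1$ depend only on $n,\chi,H$. Constants $C$ may also depend on $\delta,W,M$, but never on $\sigma$ or on the indices of the shells $D_j$. We increase $K$ finitely many times.

The operators $\partial$, $\operatorname{div}$ and $\Delta=\sum\partial_i^2$ are Euclidean, and repeated coordinate indices are summed. We write $\partial^lv$ for the array $(\partial_{i_1}\cdots\partial_{i_l}v)$, with its Euclidean norm. With $dm=dz/\rho$, set
$$\|f\|_j=\|f\|_{L^2(D_j,dm)},\qquad\|f\|_{\sup}=\sup_j\|f\|_j,\qquad\|f\|_{\rm sum}=\sum_j\|f\|_j .$$

### The conjugated operator

Let $\bar g=\rho^2g_\delta$ and $(\bar g^{ij})=I+e$. The cutoff in $g_\delta$ is supported in $\{\rho\le\delta\}$, so its gradient is $O(1/\rho)$. Hence, for small $\delta$,
$$e\in C^\infty(\overline{\mathbb B}),\qquad\operatorname{supp}e\subset\{\rho\le\delta\},\qquad|e|\le C_0\rho^2,\qquad|\partial e|\le C_0\rho .\tag{2}$$
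One-forms are measured with $\bar g$. The function
$$q=\frac{1-|d\rho|^2}{\rho}=2-\frac{e^{ij}z_iz_j}{\rho}$$
is smooth on $\overline{\mathbb B}$. We take $\delta_0$ so small that $I/2\le I+e\le2I$ and $1\le q\le3$.

Multiplication by $J=\rho^{n/2}(\det\bar g)^{-1/4}$ is unitary from $L^2(dm)$ to $L^2(dg_\delta)$. The form $\theta=\rho\,d\log J$ is smooth on $\overline{\mathbb B}$, so this map identifies the corresponding spaces $H_0^l$. It turns $\Delta_{g_\delta}+x^2W-n^2/4$ into
$$P=-\rho\,\partial_i\,\rho\bar g^{ij}\partial_j+\rho V,\qquad\rho V=|\theta|^2-\rho\,\partial_i(\bar g^{ij}\theta_j)-\tfrac{n^2}4+x^2W .$$
Since $|\theta|=n/2$ on the boundary, $V\in C^\infty(\overline{\mathbb B})$. From now on $R(\sigma)=(P+s^2)^{-1}$ and $L^2=L^2(dm)$.

For $\mu\in\mathbb C$ put $L_\mu=-\rho^{-\mu-1}(P+\mu^2)\rho^\mu$. With $Z=\bar g^{ij}(\partial_i\rho)\partial_j$,
$$L_\mu=\partial_i\,\rho\bar g^{ij}\partial_j+2\mu Z+\mu(\operatorname{div}Z)-\mu^2q-V .\tag{3}$$

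### The identity

Let $w$ be smooth on $\overline{\mathbb B}$, possibly vector valued, and let $\nu=\operatorname{Re}\mu$. Define
$$A=\rho\,dw+\mu w\,d\rho,\qquad E=|A|^2+|\mu w|^2,\qquad E_\pm=E\pm2\operatorname{Re}\langle A,\mu w\,d\rho\rangle .$$
Completing squares, and using $|d\rho|\le1-\rho/2$, gives
$$E_+=|\rho\,dw+2\mu w\,d\rho|^2+\rho q|\mu w|^2,\qquad E_-=|\rho\,dw|^2+\rho q|\mu w|^2,\qquad E_\pm\ge\tfrac12\rho E .\tag{4}$$

A *weight* is a Lipschitz function $\Phi(\rho)$, positive for $\rho>0$, with $\Phi(0)=0$ and with $p=\rho\Phi'/\Phi$ bounded.

**Lemma 3.** *For every weight $\Phi$,*
$$\int\Phi Q\,dm=-4\operatorname{Re}\int\Phi\,(L_\mu+V)w\cdot\overline{\mu w}\,dz,\qquad Q:=pE_++(4\nu-p)E_- .\tag{5}$$

*Proof.* We have
$$(L_\mu+V)w=\partial_i(\bar g^{ij}A_j)+\frac\mu\rho\big(\langle A,d\rho\rangle-\mu w\big),\qquad d(\Phi\mu w)=\frac\Phi\rho\big(\mu A+(p-\mu)\mu w\,d\rho\big).$$
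Integrate by parts. There is no boundary term, since $\Phi(0)=0$. We get
$$-\int\Phi(L_\mu+V)w\cdot\overline{\mu w}\,dz=\int\Phi\Big(\bar\mu|A|^2+\mu|\mu w|^2+(p-2\nu)\langle A,\mu w\,d\rho\rangle\Big)dm .$$
Four times the real part of the bracket is $Q$. ∎

### The half-plane $\gamma\le-1$

The operator $P-\rho V$ is nonnegative, and it is essentially self-adjoint on $C_c^\infty$ because $g_\delta$ is complete. Also $\operatorname{dist}(\sigma^2,[0,\infty))\ge|\gamma||\sigma|$. So for $\gamma\le-1$ and $|\sigma|>K$, a Neumann series gives $R(\sigma)$ on $L^2$. It satisfies
$$\int(Rf)\,\varphi\,dm=\int f\,R\varphi\,dm .\tag{6}$$

To prove (1) here, take $\mu=s$, so that $\nu=-\gamma\ge1$. Let $\psi(\rho)$ be the continuous function that equals $1$ on $D_k$ and $2^{2\nu(|j-k|-1)_+}$ on $D_j$, is a multiple of $\rho^{\pm2\nu}$ between these shells, and is locally constant elsewhere.

For $u\in C_c^\infty$ and $f=(P+s^2)u$, apply (5) with $w=\rho^{-s}u$ and $\Phi=\rho^{2\nu}\psi$:
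$$\int\Phi Q\,dm=4\operatorname{Re}\int\psi\,(f-\rho Vu)\,\overline{su}\,dm .$$
Here $\Phi E\ge\psi|su|^2$ and $0\le p\le4\nu$. So $Q\ge2\rho E$, which absorbs the term with $V$. On $D_j\cup D_k$ we have $Q=4\nu E$. Therefore
$$\|su\|_k^2+2^{2\nu(|j-k|-1)_+}\|su\|_j^2\le C\int\psi|f||su|\,dm .$$
This extends by density to the domain of $P$. Taking $f$ supported in $D_k$ gives (1).

## 3. Differentiating the equation

We may assume that $M\ge2$ is an integer, and it remains to treat $|\gamma|<M$. In this section $v\in C^\infty(\overline{\mathbb B})$, $G=L_sv$, and
$$N=4M,\qquad w=\partial^Nv,\qquad\mu=s+N/2,\qquad\text{so that}\quad N\le4\nu\le3N .$$
The quantities $E,E_\pm,Q$ refer to this $w$ and this $\mu$. For $|s|\ge N$ we have $\rho|\partial w|+|s||w|\le C_0E^{1/2}$. We use the pointwise notation
$$|v|_l=\sum_{i\le l}|\partial^iv|,\qquad\mathcal G=\sum_{l<N}|s|^{N-1-l}|\partial^lG| .$$

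Since $q\ge1$, the equation controls the lower derivatives of $v$ pointwise.

**Lemma 4.** *For $0\le l\le N$,*
$$|v|_l\le Ch^{N+1-l}(E^{1/2}+\mathcal G).\tag{7}$$
*Moreover, $|s|^2|\partial^{N-1}v|\le(C_0+Ch)E^{1/2}+C\mathcal G$.*

*Proof.* Use (3) to solve $L_sv=G$ for $s^2v$, and differentiate $l\le N-1$ times:
$$|s|^2|\partial^lv|\le C_0\big(\rho|\partial^{l+2}v|+|s||\partial^{l+1}v|\big)+C\big(|v|_{l+1}+|s||v|_l+|G|_l\big).\tag{8}$$
Summing over the orders up to $l$ gives
$$|s|^2|v|_l\le C\big(\rho|\partial^{l+2}v|+|s||v|_{l+1}+h^{N-1-l}\mathcal G\big).$$
For $l=N-1$ the right side is at most $C(E^{1/2}+|s||v|_{N-1}+\mathcal G)$, and the middle term is absorbed for large $|s|$. This proves (7) for $l=N-1$ and $l=N$. Downward induction gives the other cases. The last assertion follows from (7) and from (8) with $l=N-1$. ∎

The next lemma is the main step. For strings $I'$ of $N-1$ indices, define
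$$\omega_{jiI'}=z_jw_{iI'}-z_iw_{jI'},\qquad Y_j=\omega_{jiI'}\,\overline{w_{iI'}} .$$
Antisymmetry of $\omega$ in $j,i$ gives $z\cdot Y=\frac12|\omega|^2$.

**Lemma 5.** *There is $C_1$, independent of $N$ and $\delta$, such that*
$$\partial^NG\cdot\bar w=(L_\mu+V)w\cdot\bar w+N\operatorname{div}Y+\mathcal E,$$
$$|\mathcal E|\le\Big((C_1N1_{\rho\le\delta}+Ch)E^{1/2}+C\mathcal G\Big)|w| .$$

*Proof.* Write $\equiv$ for equality of arrays up to an error of norm at most
$$C_0N1_{\rho\le\delta}\big(\rho|\partial w|+|s||w|+|s|^2|\partial^{N-1}v|\big)+C\big(|v|_N+|s||v|_{N-1}+|s|^2|v|_{N-2}\big).\tag{9}$$
By Lemma 4, such an error paired with $\bar w$ is allowed in $\mathcal E$.

Let $I=(i_1,\dots,i_N)$, and let $I_l$ be $I$ with its $l$-th entry removed. The leading terms of $L_s$ are $\rho\bar g^{ij}\partial_i\partial_j+2sZ-s^2q$. Expand $\partial_IL_sv-L_sw_I$ by Leibniz's rule. Every term is bounded by the second part of (9), except those in which exactly one derivative falls on a leading coefficient. By (2),
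$$\partial_i(\rho\bar g^{jk})=-z_i\delta_{jk}+O(\rho^2),\qquad\partial_iZ^j=-\delta_{ij}+O(\rho),\qquad\partial_iq=O(1),$$
where the remainders are supported in $\{\rho\le\delta\}$ and have constants $C_0$. There are $N$ choices of that one derivative, so the remainders are bounded by the first part of (9). Hence
$$\partial_IG\equiv L_sw_I-2Nsw_I-\sum_{l=1}^Nz_{i_l}\Delta\partial_{I_l}v .$$
On the other hand, (3) gives
$$(L_\mu+V)w\equiv L_sw+NZw-Nsqw\equiv L_sw-Nz\cdot\partial w-2Nsw .$$

Subtract and pair with $\bar w$. The terms $2Nsw$ cancel. Since $w$ is symmetric in its indices, what remains is
$$N\big(z_j\partial_jw_{iI'}-z_i\partial_jw_{jI'}\big)\overline{w_{iI'}}=N(\partial_j\omega_{jiI'})\overline{w_{iI'}}-Nn|w|^2=N\operatorname{div}Y-Nn|w|^2 .$$
The last equality holds because $\partial_jw_{iI'}$ is symmetric in $j,i$, while $\omega_{jiI'}$ is antisymmetric. The term $Nn|w|^2$ is allowed in $\mathcal E$. ∎

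We now impose the last condition on $\delta_0$, namely $\delta_0\le1/(16C_1)$. It does not involve $M$. Put
$$\kappa=4C_1N,\qquad\beta=\kappa\rho\,1_{\rho\le\delta},\qquad\text{so that}\quad0\le\beta\le N/4 .$$

**Proposition 6.** *Let $\tau=N-2\gamma_+$, where $\gamma_+=\max(\gamma,0)$. Then*
$$\|E^{1/2}\|_{L^2(dz)}\le C|s|\,\|\mathcal G\|_{L^2(dz)},\tag{10}$$
$$\|\rho^\tau E^{1/2}\|_{\sup}\le C|s|\,\|\rho^\tau\mathcal G\|_{\rm sum}.\tag{11}$$

*Proof.* Let $\Phi$ be a weight with
$$1+\beta\le p\le4\nu-\beta .\tag{12}$$
We have $\int\Phi\operatorname{div}Y\,dz=\frac12\int p\Phi|\omega|^2dm$. So Lemmas 3 and 5 give
$$\int\Phi Q\,dm=-4\operatorname{Re}\int\Phi\,\partial^NG\cdot\overline{\mu w}\,dz+\int\Phi\big(2N\nu p|\omega|^2+4\rho\operatorname{Re}(\bar\mu\mathcal E)\big)dm .$$
We estimate the three terms on the right.

- After one integration by parts, the first is at most $C|s|\int\Phi\,\mathcal GE^{1/2}dm$.
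- Subtracting from $\rho\,\partial_jw_{iI'}-2\mu z_jw_{iI'}$ the same expression with $i,j$ exchanged gives $-2\mu\omega_{jiI'}$. So $|\mu\omega|^2\le2E_+\le2Q$ by (4), and $2N\nu p|\omega|^2\le Ch^2Q$.
- By (4) and (12), $Q\ge2\rho E$ and $Q\ge2\min(p,4\nu-p)E\ge2\beta E$. Hence
$$4\rho|\mu\mathcal E|\le\beta E+Ch\rho E+C\mathcal GE^{1/2}\le(\tfrac12+Ch)Q+C\mathcal GE^{1/2}.$$

Absorb the multiples of $Q$. Since $p\ge1$, we also have $(4\nu-p)E\le CQ$. Therefore
$$\int(4\nu-p)\,\Phi E\,dm\le C|s|\int\Phi\,\mathcal GE^{1/2}\,dm .\tag{13}$$

For (10), take $\Phi=\rho\,e^{\kappa\min(\rho,\delta)}$. Then $p=1+\beta$ satisfies (12), and $4\nu-p\ge1$. Apply the Cauchy–Schwarz inequality to (13).

For (11), take $\Phi=\rho^{2\tau}e^{-\kappa\min(\rho,\delta)-\min(2^j\rho,1)}$, which is comparable to $\rho^{2\tau}$ uniformly in $j$. Then $p=2\tau-\beta-2^j\rho\,1_{\rho\le2^{-j}}$. This satisfies (12), because $8\le N\le2\tau\le4\nu$. On $D_j$ we have $4\nu-p\ge1/2$. So (13) gives
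$$\|\rho^\tau E^{1/2}\|_j^2\le C|s|\,\|\rho^\tau\mathcal G\|_{\rm sum}\|\rho^\tau E^{1/2}\|_{\sup}.$$
Take the supremum over $j$. ∎

## 4. The continuation

Let $H^l(\mathbb B)$ be the Euclidean Sobolev spaces. Let $\mathcal X$ be the completion of $C^\infty(\overline{\mathbb B})$ in the norm $\|v\|_{H^N(\mathbb B)}+\|\rho\,\partial^{N+1}v\|_{L^2(dz)}$.

**Proposition 7.** *For $|\gamma|<M$ and $|\sigma|>K$, the map $L_s:\mathcal X\to H^{N-1}(\mathbb B)$ is an isomorphism.*

*Proof.* The map is bounded, and (7) and (10) give $\|v\|_{\mathcal X}\le C_s\|L_sv\|_{H^{N-1}}$. The same estimate holds uniformly when $(e,V)$ is replaced by $(te,tV)$, $0\le t\le1$. By the method of continuity, it suffices to prove surjectivity for $t=0$. In that case
$$L_s=\rho\Delta-(1+2s)\,z\cdot\partial-(n+1)s-2s^2 .$$
This operator maps the finite-dimensional space of polynomials of degree at most $d$ into itself. It is injective, so it maps that space onto itself. Its range is therefore dense, and the estimate shows that the range is closed. ∎

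For $f\in C_c^\infty(\mathbb B)$ define
$$R(\sigma)f=-\rho^sL_s^{-1}(\rho^{-s-1}f).$$
This is holomorphic in $\sigma$ and solves $(P+s^2)u=f$. For $-M<\gamma\le-1$ it lies in $L^2(dm)$, so it agrees with the resolvent of §2. We have thus continued $R(\sigma)f$ to $\Omega$. The symmetry (6) persists by analyticity.

## 5. The sharp weights

We now apply the energy identity to $v$ itself, and use (11) to control the terms of unfavourable sign.

**Proposition 8.** *For $|\gamma|<M$, $|\sigma|>K$, $v\in\mathcal X$ and $G=L_sv$,*
$$\|v\|_{\sup}\le CF,\qquad F:=h^N\|\rho^\tau\mathcal G\|_{\rm sum}+h\|\rho G\|_{\rm sum}.$$

*Proof.* Since $\tau\ge1$, the quantity $F$ is continuous on $\mathcal X$. So we may assume that $v\in C^\infty(\overline{\mathbb B})$, and then $S=\|v\|_{\sup}$ is finite. By (7) and (11),
$$\|\rho^\tau v\|_{\sup}+h^N\|\rho^\tau\partial^Nv\|_{\sup}\le CF .\tag{14}$$

Apply (5) with $w=v$, $\mu=s$ and $\Phi=\min(2^j\rho,1)$. Now
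$$p=1_{\rho\le2^{-j}},\qquad Q=2pE-(2p+4\gamma)E_-,\qquad E\ge|sv|^2 .$$
Put $d_k=\|h\rho\,\partial v\|_k^2$. Use formula (4) for $E_-$, multiply by $h^2$, and take the supremum over $j$. This gives
$$S^2\le C\Big(\sup_kd_k+\gamma_+\sum_kd_k+\int|v|^2dz+FS\Big).\tag{15}$$

Let $0<\eta<1$. Splitting the integral at $\rho=\eta$ and using (14), we get
$$\int|v|^2dz\le C\eta S^2+C_\eta F^2 .$$

To bound $d_k$, put
$$t=2^{-k},\qquad\Lambda=\eta^{-1}t^{-\gamma_+/N},\qquad\ell=\Lambda ht,\qquad U=\{t/2<\rho\le t+\ell\}.$$
Assume $h\le\eta$, so that $\ell\le1$. The set $U$ has outer radius at least $2^{-1/2}$, and is either a ball or a spherical shell of width at least $\ell$. So $\ell^{-1}U$ satisfies a uniform interior cone condition. The standard interpolation inequality [AF, Theorem 5.2], rescaled, gives
$$\ell^2\int_U|\partial v|^2dz\le C\int_U\big(|v|^2+\ell^{2N}|\partial^Nv|^2\big)dz .$$
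Summing over the shells that meet $U$, and using (14), we have
$$\int_U|v|^2dz\le C(t+\ell)S^2\le C\Lambda tS^2,\qquad h^{2N}\int_U|\partial^Nv|^2dz\le Ct^{1-2\tau}F^2 .$$
Since $d_k\le h^2t\int_U|\partial v|^2dz$, it follows that
$$d_k\le C\big(\Lambda^{-1}S^2+\Lambda^{2N-2}t^{4\gamma_+}F^2\big)\le C\eta\,2^{-k\gamma_+/N}\big(S^2+\eta^{-2N}F^2\big).$$

For $\gamma>0$ we have $\gamma\sum_{k\ge1}2^{-k\gamma/N}\le N/\log2$. For $\gamma\le0$ the sum in (15) is absent. In both cases (15) becomes
$$S^2\le C\eta S^2+C_\eta F^2+CFS .$$
Fix $\eta$ with $C\eta\le1/2$, and take $K\ge1/\eta$. Then $S\le CF$. ∎

Write $[u]_l=\sum_{i\le l}(h\rho)^i|\partial^iu|$. If $G=-\rho^{-s-1}\varphi$ with $\varphi\in C_c^\infty$, Leibniz's rule gives $\mathcal G\le C|s|^{N-1}\rho^{\gamma-N}[\varphi]_N$. Since $\tau+\gamma-N=-|\gamma|$, Proposition 8 yields
$$\|\rho^\gamma R(\sigma)\varphi\|_{\sup}\le Ch\,\big\|\rho^{-|\gamma|}[\varphi]_N\big\|_{\rm sum}.\tag{16}$$

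## 6. Proofs of the theorems

We remove the derivatives in (16) by duality and ellipticity. Let $D_j'=\{2^{-j-2}<\rho<2^{-j+1}\}$. For $u\in H^2_{\rm loc}$ and all large $|\sigma|$,
$$\|[u]_2\|_j\le Ch^2\|(P+s^2)u\|_{L^2(D_j')}+C\sup_\varphi\Big|\int u\varphi\,dm\Big|,\tag{17}$$
where the supremum is over $\varphi\in C_c^\infty(D_j')$ with $\|[\varphi]_N\|_{L^2}\le1$.

To see this, set $z=h2^{-j}y$. In the variable $y$, the operator $\tilde P=h^2(P+s^2)$ is uniformly elliptic on $D_j'$, with coefficients bounded in $C^\infty$. The distance from $D_j$ to the complement of $D_j'$ is at least $1/(4h)$. So (17) is the interior elliptic estimate
$$\|u\|_{H^2(B_{1/2})}\le C\big(\|\tilde Pu\|_{L^2(B_1)}+\|u\|_{H^{-N}(B_1)}\big),$$
squared and summed over a cover by balls with bounded overlap.

**Proof of Theorem 1.** By §2 we may assume that $|\gamma|<M$. Let $f\in C_c^\infty(D_k')$, and let $\varphi$ be as in (17). By (6) and (16),
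$$\Big|\int(Rf)\varphi\,dm\Big|=\Big|\int f\,R\varphi\,dm\Big|\le Ch\,2^{|\gamma|j+\gamma k}\|f\|_{L^2}.$$
Apply (17) to $u=Rf$. Its first term is $O(h^2\|f\|_{L^2})$ and vanishes unless $|j-k|\le2$. Hence $R$ extends to $L^2_{\rm comp}$, and
$$\|1_{D_j}R\,1_{D_k}\|\le Ch\,2^{|\gamma|j+\gamma k}.$$
This is (1) when $\gamma\ge0$, and it implies (1) when $\gamma<0$ and $j\le k$. The remaining case follows from (6). The bounds are locally uniform in $\sigma$, so holomorphy extends from $C_c^\infty$ to $L^2_{\rm comp}$. ∎

**Proof of Theorem 2.** Let $t_{jk}=|\sigma|\,\|1_{D_j}T1_{D_k}\|$. In cases (ii) and (iii), and in case (i) with $\gamma\ge0$, estimate (1) gives $t_{jk}\le C(jk)^{-r}$. In case (i) with $\gamma<0$, we have $aj+bk\ge\min(a,b)|j-k|$, so (1) gives $t_{jk}\le C2^{-\varepsilon|j-k|}$. Both matrices are bounded on $\ell^2$. Therefore $\|T\|_{L^2\to L^2}\le Ch$.

Write $T=\psi_1R\psi_2$, where the endpoint weights may contain either $x^\gamma$ or $x^{-i\sigma}$. In every case $\psi_1\psi_2$ is bounded, $|\psi_1|$ is comparable to a constant on each $D_j'$, and $[\psi_1u]_2\le C|\psi_1|[u]_2$. Apply (17) to $u=R\psi_2f$, with $f\in C_c^\infty$, and bound the supremum by $\|u\|_{L^2(D_j')}$. Summing over $j$ gives, for $l=0,1,2$,
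$$h^l\|Tf\|_{H_0^l}\le C\|[\psi_1u]_2\|_{L^2}\le C\big(h^2\|\psi_1\psi_2f\|_{L^2}+\|Tf\|_{L^2}\big)\le Ch\|f\|_{L^2}.$$
By (6), the list (i)–(iii) is closed under transposition. This gives the bounds from $H_0^{-l}$ to $L^2$.

Finally, when the weights are holomorphic in $\sigma$, the family $T(\sigma)$ is locally bounded in these norms and has holomorphic matrix elements between test functions. It is therefore holomorphic in operator norm. ∎

**Remark.** If $x$ is not smoothed at $z=0$, the potential $x^2W$ changes by a bounded function $V_1$, which we may take to be supported in $D_1$. Since $\|1_{D_1}RV_1\|=O(h)$, the new resolvent is
$$R-RV_1(I+1_{D_1}RV_1)^{-1}1_{D_1}R .$$
It again satisfies (1), so both theorems hold for that potential too.

## References

[AF] R. Adams and J. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.

[AH] S. Agmon and L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976).

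[CH] X. Chen and A. Hassell, *Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds I*, arXiv:1410.6881.

[CT] J.-M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).

[CY] S.-Y. A. Chang and R. Yang, *On a class of non-local operators in conformal geometry*, Chinese Ann. Math. Ser. B 38 (2017).

[D] S. Dyatlov, *Spectral gaps for normally hyperbolic trapping*, arXiv:1403.6401.

[G] C. Guillarmou, *Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds*, Duke Math. J. 129 (2005).

[H] R. Hora, *Resolvent estimates on asymptotically hyperbolic spaces*, arXiv:1805.07400.

[MM] R. Mazzeo and R. Melrose, *Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature*, J. Funct. Anal. 75 (1987).

[MSV] R. Melrose, A. Sá Barreto and A. Vasy, *Analytic continuation and semiclassical resolvent estimates on asymptotically hyperbolic spaces*, arXiv:1103.3507.

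[SW] A. Sá Barreto and Y. Wang, *High energy resolvent estimates on conformally compact manifolds with variable curvature at infinity*, arXiv:1511.05891.

[V] A. Vasy, *Microlocal analysis of asymptotically hyperbolic spaces and high energy resolvent estimates*, arXiv:1104.1376.

[W1] Y. Wang, *Resolvent and radiation fields on non-trapping asymptotically hyperbolic manifolds*, arXiv:1410.6936.

[W2] Y. Wang, *Sharp resolvent estimates on non-positively curved asymptotically hyperbolic manifolds*, arXiv:1912.12251.

[Wa] C. Warnick, *On quasinormal modes of asymptotically anti-de Sitter black holes*, arXiv:1306.5760.

[Z] M. Zworski, *Resonances for asymptotically hyperbolic manifolds: Vasy's method revisited*, J. Spectr. Theory 6 (2016).
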